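# Codimension two multigerms by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Oset Sinha, Ruas and Wik Atique that multigerms of $\mathcal A_e$-codimension two are built by augmentations and concatenations from monogerms and a few special multigerms. The case analysis follows from one linear inequality. The proof needs neither simplicity nor nice dimensions, and for $n\ge p$ it allows any corank. It also removes an infinite family of exceptions and corrects one numerical bound.

## 1. Introduction

Cooper, Mond and Wik Atique [CMW] constructed the multigerms of $\mathcal A_e$-codimension one by augmentation and concatenation. Oset Sinha, Ruas and Wik Atique [ORW, Theorem 5.19] did the same in codimension two, for simple complex multigerms of corank one in the nice dimensions with $n\ge p-1$.

Theirs is the only proof I know. It combines many tangent space computations with:

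- the codimension one classification of [CMW];
- the known lists of multigerms for $p\le2$;
- the classifications in [W] and [HW];
- Houston's characterisation of augmentations [H], whose general form has since been shown to fail [BO].

The proof below uses none of these. We write the germ as a slice $\lambda=0$ of a stable germ. The new ingredient is Lemma 3: *in codimension two, $d\lambda(0)$ is surjective on every subspace of dimension at least two in the minimal stable target that is invariant under the linear parts of the liftable vector fields.* Each stability or transversality condition in the theorem asks for surjectivity on certain invariant subspaces, so it can fail only when one of them is zero or a line.

### Conventions

Germs $h:(\mathbb C^n,S)\to(\mathbb C^p,0)$ are holomorphic, have $n\ge p-1$, and have no submersive branch. If $n=p-1$, we assume corank at most one. We work up to $\mathcal A$-equivalence. A *splitting* $h=\{f,g\}$ divides the branches into two non-empty sets.

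Put $M(h)=\theta(h)/th(\theta_{n,S})$. The natural map $\theta_p\to M(h)$ has kernel $\operatorname{Lift}(h)$ and cokernel $N(h)$. With $\mathfrak m$ the maximal ideal of the target, set
$$\operatorname{cod}h=\dim N(h),\qquad c(h)=\dim M(h)/\mathfrak mM(h).$$
These are the $\mathcal A_e$- and $\mathcal K_e$-codimensions. The number $c$ is additive over branches and unchanged by unfolding.

For stable $f$, the space $\tau(f)=\{\eta(0):\eta\in\operatorname{Lift}(f)\}$ has codimension $c(f)$. Transversality of multigerms is understood branch by branch.

We name the following contact types, where $m_0$ is the multiplicity used in [ORW].

- A *fold*, of type $A_1$, is $(X,v)\mapsto(X,\sum v_j^2)$. This is an immersion if $n=p-1$. It has $c=1$.
- For $n\ge p$, type $A_k$ unfolds $y^{k+1}+\sum v_j^2$. It has $c=k$ and $m_0=k+1$.
- For $n=p-1$ and $k\ge2$, type $U_k$ unfolds $y\mapsto(y^k,0)$. It has $c=2k-1$ and $m_0=k$.

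The operations of [ORW] start from a germ $f_0$ of finite codimension with a stable unfolding $F(x,t)=(f_t(x),t)$, $t\in\mathbb C^s$.

- For $s=1$, an *augmentation* is $(x,z)\mapsto(f_{\phi(z)}(x),z)$, where $\phi$ is a function germ. A germ that is not an augmentation is *primitive*.
- For $s=1$ and one variable $z$, an *augmentation and concatenation* is $\{(f_{\phi(z)}(x),z),\ (X,\sum v_j^2)\}$.
- A *generalised concatenation with $g$* is $\{F,g\}$, where $g=\mathrm{id}_{\mathbb C^{p-s}}\times\bar g$, $\bar g$ is stable and $s<p$. It is *monic* if $s=1$ and $\bar g$ is a fold. It is a *double fold concatenation* if $s=2$ and $\bar g$ consists of two folds.

### The result

**Theorem.** *Let $h$ have at least two branches and $\operatorname{cod}h=2$.*

**A.** *The germ $h$ is an augmentation if and only if $c(h)\le p$.*

**B.** *Unless $p=1$ and $h$ has type $A_1^3$, there is a splitting $h=\{f,g\}$ in which $f$ is an unstable monogerm, or $f$ and $g$ are both stable.*

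**C.** *Let $h=\{f,g\}$ with $f$ unstable. Then $g$ is a fold and $\operatorname{cod}f=1$.*

1. *If $c(f)\le p$, then $f$ is an augmentation and $h$ is an augmentation and concatenation.*
2. *Otherwise $c(f)=p+1$ and $f$ is primitive. If $f$ is a monogerm, then either $p\le2$ and $f$ has type $A_{p+1}$ or $U_2$, or $(n,p)=(3,4)$ and $h$ is*
$$\{(u,v,x^3+ux,x^4+vx),\ (u,v,u,x)\}.\tag{E1}$$

**D.** *Let $h=\{f,g\}$ be primitive, with $f$ and $g$ stable.*

1. *If $f\pitchfork\tau(g)$, then $h$ is a generalised concatenation with $g$. It is non-monic if also $g\pitchfork\tau(f)$.*
2. *If $g\not\pitchfork\tau(f)$, then $g$ has type $A_1$, $A_1^2$, $A_2$ or $U_2$. If moreover $f\pitchfork g$, then either $f\pitchfork\tau(g)$, or $n\ge p=2$, one of $f,g$ has type $A_2$, and the other has type $A_2$ or $A_1^2$.*
3. *If $f\not\pitchfork g$, then $h$ is an augmentation and concatenation, or $n\ge p=2$ and $h$ has type $A_1A_2$, or $(n,p)=(2,3)$ and $h$ is*
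$$\{(x,y^2,xy),\ (x,x^2,y)\}.\tag{E2}$$

Call *special* the exceptional germs listed in B, C2, D2 and D3, together with the pair of folds with $p=1$. For given $(n,p)$, each special case contains at most one $\mathcal A$-class (§7).

**Corollary.** *Every germ of codimension one or two is obtained from monogerms of codimension at most two and special germs by finitely many of the three operations.*

The clauses of [ORW, Theorem 5.19] are recovered as follows.

| Clause | Follows from |
|---|---|
| 1, opening assertion | C |
| 1(i) | A and C1: $h$ is an augmentation exactly when $c(f)\le p-1$, and then so is $f$ |
| 1(ii) | C: an augmentation $f$ falls under C1 |
| 1(iii), 1(iv) | C2, since the stated multiplicities give $c(f)=p+1$ |
| 2(i) | A, since $c(h)=\operatorname{codim}\tau(f)+\operatorname{codim}\tau(g)$ |
| 2(ii)(a) | D2 and D1; a stable monogerm has $\operatorname{im}dg=\tau(g)$ exactly when it is a fold |
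| 2(ii)(b) | D3; the further exceptions listed in [ORW] for even $n\ge4$ are not needed |
| 2(iii) | D1 |

**A correction.** For $p=n+1$, the condition $c(f)\le p-1$ reads $m_0(f)\le\lfloor(n+1)/2\rfloor$. Clause 1(i) prints $\lfloor n/2\rfloor$. The two agree for even $n$, but §7 gives a counterexample to the printed bound for $n=3$.

## 2. The model

We use three standard facts. For (S1) and (S2), see [M] and [MN]. For (S3), see [L, 6.13–6.14].

**(S1) Unfoldings.** If $N(h)$ has finite dimension and is generated by $d$ elements over $\mathcal O_p$, then $h$ has a stable $d$-parameter unfolding. If $\operatorname{cod}h=1$, it has a stable versal unfolding $(h_t(x),t)$, $t\in\mathbb C$. Thus every unfolding with parameter $z$ becomes $(h_{\phi(z)}(x),z)$ after coordinate changes preserving $z$.

**(S2) Stable multigerms.** A stable germ $H=\{H_1,\dots,H_r\}$ can be written with target
$$V=Q\oplus\mathbb C^q,\qquad Q=Q_1\oplus\dots\oplus Q_r,$$
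and branches $H_i=\bar H_i\times\mathrm{id}$. Here $\bar H_i$ is a stable monogerm with target $Q_i$ and $\tau(\bar H_i)=0$. It depends only on the contact type of $H_i$, and $\dim Q_i=c(H_i)$.

**(S3) Freeness.** For a stable monogerm with $n\ge p$, the module of liftable fields is free of rank $p$.

Let $Y$ and $z$ be the coordinates on $Q$ and $\mathbb C^q$ in (S2). Liftability over $H_i$ constrains only the $Q_i$-component of a field. So $\operatorname{Lift}(H)$ is generated by the $\partial_{z_j}$ and the modules $\operatorname{Lift}(\bar H_i)$. For a fold, the latter module is generated by $w\partial_w$, where $w$ is the coordinate on $Q_i=\mathbb C$.

Now let $0<\operatorname{cod}h<\infty$ and put $d=\dim N(h)/\mathfrak mN(h)$. Take a stable $d$-parameter unfolding $H$ and write it as in (S2). Its parameters become a map $\lambda:(V,0)\to(\mathbb C^d,0)$ with $\lambda\circ H$ submersive. The germ $h$ is the *slice* of $H$ by $\lambda$, meaning its restriction over $\lambda^{-1}(0)$. In particular,
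$$p=c(h)+q-d.\tag{1}$$

Write $\mathcal O=\mathcal O_{V,0}$. We have $M(h)=M(H)/(\lambda)M(H)$, and $M(H)=\theta_V/\operatorname{Lift}(H)$ by stability. Dividing by the fields that kill $\lambda$ gives Damon's formula [D], valid for any slice of a stable germ:
$$N(h)=\mathcal O^d/I,\qquad I=I(\lambda)=(\lambda)\mathcal O^d+\{\eta\lambda:\eta\in\operatorname{Lift}(H)\}.\tag{2}$$

Our choice of $d$ gives $I\subset\mathfrak m\mathcal O^d$. Hence $\ell=d\lambda(0)$ vanishes on $\mathbb C^q$. The tangent space to the target of $h$ is therefore
$$T=\ker\ell=K\oplus\mathbb C^q,\qquad K=Q\cap\ker\ell.$$
Call a subspace $W\subset V$ **full** if $\ell(W)=\mathbb C^d$.

Let $P_i\subset Q_i$ be the image of $d\bar H_i(0)$. For a splitting $h=\{f,g\}$ and a branch $i$ of $f$, put
$$Q_f=\bigoplus_{k\in f}Q_k,\qquad W_i=P_i\oplus\bigoplus_{k\in f,\ k\ne i}Q_k.$$
Define $Q_g$, and $W_j$ for $j\in g$, in the same way.

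**Lemma 1.** *The germ $f$ is stable if and only if $Q_g$ is full. If $f$ and $g$ are both stable, then:*

- *$f\pitchfork\tau(g)$ if and only if $W_i$ is full for all $i\in f$;*
- *$f\pitchfork g$ if and only if $W_i\oplus W_j$ is full for all $i\in f$ and $j\in g$.*

*Proof.* Write $H=\{F,G\}$, so that $\tau(F)=Q_g\oplus\mathbb C^q$ and $M(f)/\mathfrak mM(f)=V/\tau(F)$. By Nakayama's lemma, $f$ is stable exactly when $T+\tau(F)=V$, that is, when $Q_g$ is full. In that case $\tau(f)=T\cap\tau(F)$. Also $\operatorname{im}dh_i=T\cap\operatorname{im}dH_i$.

If $A$ and $B$ are full and $A+B=V$, a dimension count gives
$$\dim\big((A\cap T)+(B\cap T)\big)=p-d+\dim\ell(A\cap B).$$
So $A\cap T$ and $B\cap T$ are transverse in $T$ exactly when $A\cap B$ is full. Apply this with $A=\operatorname{im}dH_i=W_i\oplus Q_g\oplus\mathbb C^q$, and with $B=\tau(G)$ or $B=\operatorname{im}dH_j$. ∎

**Lemma 2.** *We have $W_i=0$ if and only if $f$ is a fold. We have $\dim W_i=1$ if and only if $f$ has type $A_1^2$, $A_2$ or $U_2$. If $n\ge p$, a branch with $c\le3$ has type $A_c$.*

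*Proof.* A branch unfolds a germ $\varphi:\mathbb C^m\to\mathbb C^e$ of rank zero, with $m-e=n-p$, and $\dim P_i=c-e$.

If $n=p-1$, then $c-e$ is $0$ for an immersion and $2k-3$ for $U_k$.

Let $n\ge p$. Counting constant and linear terms gives $c\ge e+me-m$. So $e\ge2$ implies $c\ge e+2\ge4$. If $e=1$, then $c$ is the Tjurina number of $\varphi$, and $c\le3$ forces type $A_c$ by the splitting lemma. All the assertions follow. ∎

## 3. The inequality

Every field in $\operatorname{Lift}(\bar H_i)$ vanishes at $0$. Let $\mathfrak g_i\subset\operatorname{End}Q_i$ be the space of their linear parts, and put $\mathfrak g=\bigoplus\mathfrak g_i$. Call a subspace of $Q$ **invariant** if $\mathfrak g$ preserves it.

Each $Q_i$ is invariant, and so is each $P_i$. Indeed, let $\sigma$ lift $\eta\in\operatorname{Lift}(\bar H_i)$. The base point is the only point of $\bar H_i^{-1}(0)$ where $\bar H_i$ is not submersive. The flow of $\sigma$ must fix it, so $\sigma(0)=0$. Differentiating $d\bar H_i(\sigma)=\eta\circ\bar H_i$ now gives
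$$d\bar H_i(0)\,d\sigma(0)=d\eta(0)\,d\bar H_i(0).$$
Thus $Q_g$, $W_i$ and $W_i\oplus W_j$ are all invariant.

Define $\rho:\mathfrak g\to\operatorname{Hom}(K,\mathbb C^d)$ by $\rho(D)=\ell D|_K$.

**Lemma 3.** *We have*
$$\operatorname{cod}h\ \ge\ d+(d-1)q+\dim\operatorname{coker}\rho.$$
*Consequently, every invariant subspace $W$ with $\dim W\ge\operatorname{cod}h$ is full.*

*Proof.* By (2), $\mathfrak mN(h)/\mathfrak m^2N(h)$ is the quotient of $\operatorname{Hom}(T,\mathbb C^d)$ by the linear parts of the generators of $I$. These are the maps $\ell D|_K$, extended by zero on $\mathbb C^q$, and the linear parts of the $q$ elements $\partial_{z_j}\lambda$. So this quotient has dimension at least $\dim\operatorname{coker}\rho+dq-q$. Adding $d=\dim N(h)/\mathfrak mN(h)$ proves the inequality.

Suppose $W$ is invariant and not full. Every $\rho(D)$ maps $K\cap W$ into $\ell(W)$. Hence $\operatorname{coker}\rho$ maps onto $\operatorname{Hom}(K\cap W,\mathbb C^d/\ell(W))$, and
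$$\operatorname{cod}h\ge d+\dim(K\cap W)>\dim\ell(W)+\dim(K\cap W)=\dim W.\qquad∎$$

In particular, if $\operatorname{cod}h\le2$, then either $d=1$ or
$$d=2,\qquad q=0,\qquad c(h)=p+2,\qquad I=\mathfrak m\mathcal O^2,\qquad \rho\text{ is onto}.\tag{3}$$

## 4. Recognising the operations

The next two lemmas adapt computations from [CMW, §§2–3].

**Lemma 4.** *Let $h$, possibly a monogerm, have codimension one or two. The following are equivalent: $h$ is an augmentation; $c(h)\le p$; $q\ge1$. In that case $h$ is an augmentation of a germ of codimension one or two.*

*Proof.* An augmentation has the same $c$ as a stable germ with target dimension at most $p$, so $c(h)\le p$. By (1), this implies $q\ge1$.

Now let $q\ge1$. Then $d=1$ by (3), and $\lambda(0,z)\in(z)^2$.

*Suppose $\lambda(0,z)\notin(z)^3$.* By the Morse lemma with parameters, a change of the $z$-coordinates gives $\lambda=\lambda'(Y,z_1,\dots,z_{q-1})-z_q^2$. Such a change preserves the form of $H$. Write $H=H'\times\mathrm{id}_{z_q}$. Then $H'$ is a stable unfolding, with parameter $\lambda'$, of its slice $h'$. The germ $h$ is the augmentation of $h'$ by $z_q^2$, and (2) gives $N(h')\cong N(h)$.

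*Suppose $\lambda(0,z)\in(z)^3$.* Then $I\subset(Y)+(z)^2$, an ideal of colength $q+1$. So $q=1$ and $I=(Y,z^2)$. The coordinates $Y$ together with $z^2$ form a basis of $I/\mathfrak mI$.

Apart from $\partial_z\lambda$, the generators of $I$ are $\lambda$ and the $\eta\lambda$ with $\eta\in\operatorname{Lift}(\bar H_i)$. These lie in $(Y,z^3)$ and span a subspace of codimension at most one in $I/\mathfrak mI$. So their linear parts span all the coordinates $Y$, and at $z=0$ they generate the maximal ideal of $\mathcal O_Q$.

By (2), the restriction of $h$ over $z=0$ therefore has codimension one. Since $h$ unfolds it, $h$ is an augmentation of it by (S1). ∎

**Lemma 5.** *Let $h=\{f,g\}$, with $g$ stable and $f\pitchfork\tau(g)$. There are target coordinates $(X,t)$, with $t\in\mathbb C^s$ and $s=c(g)<p$, in which $g=\mathrm{id}\times\bar g$ and $f=(f_t(x),t)$. Moreover,*
$$N(f_0)\cong N(h)/(t)N(h).$$
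*In particular, $0<\operatorname{cod}f_0\le\operatorname{cod}h$.*

*Proof.* By (S2), write $g=\mathrm{id}\times\bar g$ with $\tau(g)=\{t=0\}$. Transversality says that $t\circ f$ is submersive, which gives the form of $f$. Since $f$ is not submersive, $s<p$.

Stability of $g$ gives $N(h)=\operatorname{coker}(\operatorname{Lift}(g)\to M(f))$. The module $\operatorname{Lift}(g)$ is generated by the $\partial_{X_j}$ and by fields vanishing on $t=0$. Reducing modulo $(t)$ gives $N(f_0)$. ∎

## 5. The size of $\mathfrak g_i$

For a fold, $\dim\mathfrak g_i=1$. For $n\ge p$, (S3) gives $\dim\mathfrak g_i\le c(h_i)$. The remaining case is known [HL], and its linear parts are also used in [ORW]. Here is a direct derivation.

For type $U_k$, identify $Q_i$ with the space of pairs of polynomials
$$a=a_0+\dots+a_{k-2}y^{k-2},\qquad b=b_0+\dots+b_{k-1}y^{k-1}.$$
Put $\pi=y^k+a$. Morin's normal form [Mo] for $\bar H_i$ is the projection of $\{\pi=b=0\}\subset\mathbb C\times Q_i$ to $Q_i$. A field on $Q_i$ is a pair $(\dot a,\dot b)$ with the same degree bounds and coefficients in $\mathcal O_{Q_i}$. Primes below denote $\partial_y$.

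**Lemma 6.** *For type $U_k$, the space $\mathfrak g_i$ consists of the maps*
$$\dot a=\beta b+\xi\,(ya'-ka)\bmod y^{k-1},\qquad \dot b=\delta b+\xi\,yb'\bmod y^k,\tag{4}$$
*with $\beta,\delta,\xi\in\mathbb C[y]$. Hence $\dim\mathfrak g_i\le3k-2$. For $k=2$, the $a_0$-axis and the $b_1$-axis are invariant.*

*Proof.* A field lifts exactly when $(\dot a,\dot b)-\zeta\partial_y$ is tangent to $\{\pi=b=0\}$ for some $\zeta$. By Weierstrass division, this means
$$\dot a\equiv\beta b+\zeta\pi',\qquad\dot b\equiv\delta b+\zeta b'\pmod\pi$$
for some $\beta,\delta,\zeta\in\mathcal O_{Q_i}[y]$.

Write $\zeta=\zeta_0+y\xi$ with $\zeta_0\in\mathcal O_{Q_i}$, and note that $y\pi'\equiv ya'-ka$. We may choose $\beta,\delta,\xi$ freely. Then $\zeta_0$ is determined by the vanishing of the $y^{k-1}$-coefficient of $\dot a$, and it lies in $\mathfrak m$. Taking linear parts gives (4).

Only $\beta$ and $\xi$ modulo $y^{k-1}$, and $\delta$ modulo $y^k$, matter in (4). This gives the bound. The last assertion is read off from (4). ∎

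## 6. Proof of the theorem

Part A is Lemma 4. For the rest we use Lemma 3 in this form:

> **(∗)** An invariant subspace that is not full has dimension at most one.

The identification of the normal forms (E1) and (E2) is left to §7.

### Part B

We may assume that all $r$ branches are stable and $r\ge3$. If some $Q_i$ is full, split off branch $i$. The rest is stable by Lemma 1.

Otherwise $d=2$, since $\ell\neq0$, and every branch is a fold by (∗). If $r\ge4$, split $h$ into two parts with at least two branches each. Both are stable by (∗) and Lemma 1. If $r=3$, then $p=1$ by (3).

### Part C

Since $f$ is unstable, $Q_g$ is not full. By (∗) it is a line, so $g$ is a fold. Let $w$ be the coordinate on $Q_g$. Removing this branch from $H$ adds $\partial_w$ to the liftable fields, so (2) gives
$$N(f)=\mathcal O^d/(I+\mathcal O\,\partial_w\lambda).$$
Thus $\operatorname{cod}f=1$ as soon as $\partial_w\lambda\notin I$. We check this in each case below. Lemma 4 then decides whether $f$ is an augmentation.

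**Case $d=1$.** Here $c(f)\le p$ by (1), and $\ell(Q_g)=0$. So the restriction $\psi(w,z)$ of $\lambda$ to $Q_g\oplus\mathbb C^q$ lies in $\mathfrak m^2$. On this subspace, $I$ restricts to the ideal
$$(\psi,\ w\psi_w,\ \psi_{z_1},\dots,\psi_{z_q}),$$
which has colength at most two. Its first two generators lie in $\mathfrak m^2$. Hence the $\psi_{z_j}$ have independent linear parts and define a smooth curve.

On this curve $d\psi=\psi_w\,dw$, so $\psi$ and $w\psi_w$ both have order $\operatorname{ord}w+\operatorname{ord}\psi_w$. This sum is the colength, so $\operatorname{ord}w=\operatorname{ord}\psi_w=1$. Therefore neither $w$ nor $\partial_w\lambda$ lies in $I$.

For each $i\in f$ we have $Q_g\subset T\cap\operatorname{im}dH_i=\operatorname{im}dh_i$. So $f$ is transverse to the discriminant $\{w=0\}$ of $g$. By Lemma 5, $f$ unfolds a germ $f_0$ with
$$\operatorname{cod}f_0=\dim N(h)/wN(h)=1.$$
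By (S1), coordinate changes preserving $t$ put $f$ in the form $(\tilde f_{\phi(t)}(x),t)$, where $(\tilde f_t(x),t)$ is stable. Their effect on $g=(X,\sum v_j^2)$ is undone by changing $X$ in the source of $g$. So $h$ is an augmentation and concatenation.

**Case $d=2$.** By (3), $c(f)=p+1$ and $\rho$ is onto. If $\ell(Q_g)=0$, then every $\rho(D)$ would kill the line $Q_g\subset K$, which is impossible. So $\partial_w\lambda(0)\ne0$ and $\partial_w\lambda\notin I$.

Let $f$ be a monogerm. Surjectivity of $\rho$ gives
$$2p\le\dim\mathfrak g=\dim\mathfrak g_f+1.$$

- If $n\ge p$, then $2p\le p+2$. So $p\le2$, and $f$ has type $A_{p+1}$ by Lemma 2.
- If $f$ has type $U_k$, then $p=2k-2$, and Lemma 6 gives $4k-4\le3k-1$. So $(k,p)$ is $(2,2)$ or $(3,4)$.

### Part D

Since $h$ is primitive, $q=0$.

**D1.** The first assertion is Lemma 5. If $g$ is a fold, then $W_j=0$ is not full, so $g\not\pitchfork\tau(f)$.

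**D2.** By Lemma 1, some $W_j$ with $j\in g$ is not full. Then (∗) and Lemma 2 give the possible types of $g$.

Suppose also that $f\pitchfork g$ and $f\not\pitchfork\tau(g)$. Then some $W_i$ with $i\in f$ is not full, although $W_i\oplus W_j$ is. So $d=2$ and both $W_i$ and $W_j$ are lines. Each of $f,g$ therefore has type $A_1^2$, $A_2$ or $U_2$.

Suppose neither has type $A_2$. Then $Q$ contains a direct sum $W$ of four invariant lines, by Lemma 6. It is full, so $\dim(K\cap W)=2$. Since $\rho$ is onto, the maps $\ell D|_{K\cap W}$ form a space of dimension four. But $\mathfrak g$ acts on $W$ by diagonal matrices, and scalar matrices give the zero map. So this space has dimension at most three, a contradiction. (This is the cross-ratio obstruction.)

Hence one of $f,g$ has type $A_2$. So $n\ge p$, the other has type $A_2$ or $A_1^2$, and $p=c(h)-2=2$.

**D3.** Some $W_i\oplus W_j$ is not full, so $\dim W_i+\dim W_j\le1$. After exchanging $f$ and $g$ if necessary, $g$ is a fold. The line $Q_g$ is full because $f$ is stable. Hence $d=1$, $p=c(f)$ and $\ell(W_i)=0$. Lemma 2 leaves these cases.

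- *$f$ is a fold.* Then $\ell$ is non-zero on both axes of $Q=\mathbb C^2$. So $w_1\partial_{w_1}\lambda$ and $w_2\partial_{w_2}\lambda$ generate $\mathfrak m$, contradicting $\operatorname{cod}h=2$.
- *$f$ has type $A_1^2$.* Then $W_i=Q_k$, where $k$ is the other branch of $f$. Removing branch $k$ from $h$ leaves an unstable germ with $c=2=p$. By C1, $h$ is an augmentation and concatenation.
- *$f$ has type $A_2$ or $U_2$.* Then $p=2$ or $p=3$ respectively. These are the two exceptions. ∎

### Proof of the corollary

By the theorem, a non-special multigerm of codimension two results from one operation. Lemmas 4 and 5 and the proof of C1 show that the input has codimension one or two and smaller target dimension.

The same holds in codimension one. Augmentations are covered by Lemma 4. A primitive pair of folds has $p=1$ by (1), so it is special. Any other primitive multigerm has a splitting in which $f$ is not a fold. By Lemma 3, all non-zero invariant subspaces are full. So $f$ and $g$ are stable, $f\pitchfork\tau(g)$, and Lemma 5 applies.

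Induction on $p$ finishes the proof. ∎

## 7. The special germs

Uniqueness follows from the interpolation argument of Mather and Yau [MY], also used in [CMW].

**Lemma 7.** *Let $q=0$. If $I(\lambda^0)=I(\lambda^1)$, then the slices of $H$ by $\lambda^0$ and $\lambda^1$ are $\mathcal A$-equivalent.*

*Proof.* Call the common module $I$, and put $\lambda^t=(1-t)\lambda^0+t\lambda^1$. The generators of $I(\lambda^t)$ in (2) lie in $I$ and depend affinely on $t$. So they span $I/\mathfrak mI$ for all $t$ in a cofinite, hence connected, subset of $\mathbb C$ containing $0$ and $1$.

Near each such $t$, Nakayama's lemma gives
$$\partial_t\lambda^t=\lambda^1-\lambda^0=A_t\lambda^t+\eta_t\lambda^t,$$
with a matrix $A_t$ and a field $\eta_t\in\operatorname{Lift}(H)$, both holomorphic in $t$. The field $\eta_t$ and its lift vanish at the base points, as shown in §3. The flows of $-\eta_t$ and its lift are therefore automorphisms of the germ $H$. They carry the zero sets of the $\lambda^t$ to one another. ∎

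In each special case $q=0$, and the contact type fixes $H$. It also fixes $I$:

- In B, C2 and D2, we have $I=\mathfrak m\mathcal O^2$ by (3).
- In D3, $\ell$ kills the invariant line $P_i$. So $I$ lies in $\{\chi\in\mathfrak m:d\chi(0)|_{P_i}=0\}$. Both ideals have colength two, so they are equal.
- For the pair of folds, $I=\mathfrak m$.

Each case thus contains at most one class. It remains to check that (E1) and (E2) belong to their cases. We use the coordinates of §5, with $w$ for the fold.

**The germ (E2).** Its branches are not transverse. It is the slice of $U_2A_1$ by $\lambda=w+a_0+b_1^2$, in the target coordinates $(b_1,-a_0,-b_0)$. The liftable fields
$$w\partial_w,\qquad b_0\partial_{b_0}+b_1\partial_{b_1},\qquad b_0\partial_{a_0}-\tfrac12b_1^2\partial_{b_0}$$
show that $I\supset(w,a_0,b_0,b_1^2)$. So the codimension is at most two. It equals two by Lemma 3, since $\ell$ kills the invariant $b_1$-axis.

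**The germ (E1).** Embed its target, with coordinates $(X_1,\dots,X_4)$, by
$$a=X_1y-X_3,\qquad b=-X_1y^2+(X_2+X_3)y-X_4,\qquad w=X_3-X_1.$$
This exhibits (E1) as the slice of $U_3A_1$ by $\lambda=(a_1+b_2,\ w+a_0+a_1)$. In the coordinates $a_0,a_1,b_0,b_1$ on $K$, formula (4) gives the following values.

| Element of $\mathfrak g$ | Image under $\rho$ |
|---|---|
| $\delta=1,\ y,\ y^2$ | $(-a_1,0),\ (b_1,0),\ (b_0,0)$ |
| $\beta=y,\ 1$ | $(b_0,b_0),\ (b_1,b_0+b_1)$ |
| $w\partial_w$ | $(0,-a_0-a_1)$ |
| $\xi=1,\ y$ | $(-4a_1,-3a_0-2a_1),\ (b_1-3a_0,-3a_0)$ |

Each of these eight vectors is independent of those before it. So $\rho$ is onto, and $I=\mathfrak m\mathcal O^2$ by Nakayama's lemma. The codimension is two. This completes the proof of the theorem.

**The printed bound in [ORW, 5.19, 1(i)].** Slice $U_2A_1$, with $q=1$, by $\lambda=a_0+b_1-w^2-z^2$. The result is the bigerm from $\mathbb C^3$ to $\mathbb C^4$ formed by
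$$f(w,z,y)=\big(w,\ z,\ y^2,\ y^3+(w^2+z^2)y\big)$$
and the immersion onto $\{w=0\}$. By (2) and (4), $I=(a_0,b_0,b_1,z,w^2)$. So the bigerm has codimension two, and $f$ has codimension one. The bigerm is an augmentation by $z^2$, yet $m_0(f)=2>\lfloor3/2\rfloor$.
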